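\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{cleveref}
\usepackage[left=1.25in,right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\pk}{pk}
\newcommand{\RR}{\mathbb{R}}

\title{Sweeps, corners, and the reconstruction of nonsimple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of nonsimple polytopes from their graphs by linear programming. We show that a polytope with two nonsimple vertices can be reconstructed in polynomial time, settling the case left open by Doolittle, Nevo, Pineda-Villavicencio, Ugon, and Yost. We also prove Joswig's conjecture on dual graphs of cubical polytopes within the class of polytopes whose facets are projective images of a regular cube, and within a wider class defined by an angle condition. This extends the known case of cubical zonotopes. The conjecture for arbitrary cubical polytopes remains open.
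\end{abstract}

\keywords{Graph of a polytope, reconstruction, nonsimple vertex, cubical polytope, total curvature, linear programming}
\subjclass[2020]{52B05, 52B55}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Simple polytopes} are determined by their graphs. This was conjectured by Perles and proved by Blind and Mani \cite{BM}, and Kalai \cite{Kalai} gave a short constructive proof. Kalai's procedure examines all acyclic orientations of the graph and takes exponential time. Joswig, Kaibel, and K\"orner \cite{JKK} later characterized the $2$-faces by an extremal property, and Friedman \cite{Friedman} used their work to obtain a polynomial time algorithm.

It is natural to ask how far these results reach beyond simple polytopes. A vertex of a $d$-polytope is \emph{nonsimple} if it lies on more than $d$ edges. Doolittle, Nevo, Pineda-Villavicencio, Ugon, and Yost \cite{DNPUY} proved that a polytope with at most two nonsimple vertices is determined by its graph. They gave polynomial time algorithms for all cases of their main theorem except one, namely reconstruction from the graph when there are exactly two nonsimple vertices. Our first main result settles that case.

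\begin{thm}\label{thm:two}
There is a polynomial time algorithm which, given only the graph of a $d$-polytope with $d\ge 3$ and at most two nonsimple vertices, computes its vertex-facet incidences. The degree of the polynomial does not depend on $d$.
\end{thm}

The number two cannot be increased in a statement covering all dimensions, since there are combinatorially distinct $4$-polytopes with the same graph and three nonsimple vertices \cite{DNPUY}.

Our approach to \Cref{thm:two} follows \cite{JKK,Friedman} in packing as many closed walks as possible into the graph. From \cite{DNPUY} we take the idea of ordering the vertices so that one nonsimple vertex is first and the other last, which isolates the faces containing exactly one of them. These orders do not control the faces containing neither. The new point is that they need not do so: when the two vertices are not adjacent, every optimal fractional packing already reveals which pairs of edges at them span $2$-faces (\Cref{prop:nonadjacent}). A second linear program recovers the $2$-faces of any polytope from such pairs (\Cref{prop:corners}).

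Our second main result concerns \emph{cubical} polytopes, whose facets are combinatorial cubes. The \emph{dual graph} of a polytope is the graph of its polar; for a cubical $d$-polytope with $d\geq 3$, every vertex of the polar is nonsimple. Joswig \cite[Conj.~3.1]{Joswig} conjectured that cubical polytopes can be reconstructed from their dual graphs. He proved that capped cubical polytopes are determined in this way among all cubical polytopes. Babson, Finschi, and Fukuda \cite{BFF} proved that cubical zonotopes are determined among cubical zonotopes. Pineda-Villavicencio and Schr\"oter \cite{PS} observed that a non-cubical $4$-polytope can have the dual graph of a cube, so the conjecture must be read as a statement within the class of cubical polytopes.

We call a cubical polytope \emph{straight} if, at each vertex of its polar, pairing every edge with the opposite edge is the unique way to maximize the total angle (see \Cref{def:straight}). We write $f_i$ for the number of $i$-faces.

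\begin{thm}\label{thm:cubical}
Let $P$ be a straight cubical $d$-polytope with $d\ge 3$. Let $P'$ be any cubical polytope, and fix an isomorphism between the dual graphs of $P$ and $P'$. Then
\[
f_{d-3}(P')\le f_{d-3}(P),
\]
with equality if and only if the isomorphism extends to the face lattices. In particular, it extends whenever $P'$ is also straight.

Moreover, the vertex-facet incidences of $P$ can be computed from its dual graph in time polynomial in the numbers of vertices and facets of $P$.
\end{thm}

The proof combines the same linear programs with Fenchel's inequality \cite{Fenchel} that a closed curve has total curvature at least $2\pi$. We use it in the form due to Milnor \cite{Milnor}, where total curvature counts the local maxima of a random linear function.

Call a polytope a \emph{projective cube} if it is projectively equivalent to a regular cube. Cubical polytopes with such facets are always straight, which gives the following.

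\begin{cor}\label{cor:projective}
If all facets of two polytopes are projective cubes, and both polytopes have dimension at least three, then every isomorphism of their dual graphs extends to their face lattices.
\end{cor}

This class contains the cubical zonotopes, and up to combinatorial type it is closed under capping (\Cref{ex:class}). Thus \Cref{cor:projective} extends the result of \cite{BFF}. It also covers the capped polytopes, although for these Joswig's theorem allows $P'$ to be an arbitrary cubical polytope.

\Cref{thm:cubical} falls short of Joswig's full conjecture, which would follow if every cubical polytope were combinatorially equivalent to a straight one. We do not know whether this is so. We also leave open the question from \cite{DNPUY} of whether $d$-polytopes with at most $d-2$ nonsimple vertices are determined by their graphs when $d\ge 5$.

\section{Preliminaries}\label{sec:prelim}

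Throughout, $Q$ is a $d$-polytope with $d\ge 3$ and graph $G$. We refer to \cite{Ziegler} for standard facts about polytopes.

\subsection{Corners and sweeps}

\begin{defn}
A \emph{corner} $t=(v;a,b)=(v;b,a)$ consists of a vertex $v$, its \emph{center}, and two distinct neighbors $a,b$ of $v$. It is \emph{facial} if the edges $va$ and $vb$ lie in a common $2$-face. This face is then unique, and we denote it by $F_t$.
\end{defn}

Every corner centered at a simple vertex is facial.

\begin{defn}
A \emph{circuit} is a closed walk $(v_1,\dots,v_k)$ in $G$, with indices modulo $k$, such that $v_{i-1}\ne v_{i+1}$ for all $i$ and no edge is traversed twice in the same direction. We consider circuits up to rotation and reversal. The corners of the circuit are the $(v_i;v_{i-1},v_{i+1})$, and $m_C(t)$ is the number of times that $t$ occurs as a corner of $C$.
\end{defn}

The boundary $\partial F$ of a $2$-face is a circuit.

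Fix a total order $<$ on the vertices. A corner $(v;a,b)$ is a \emph{peak} if $a,b<v$ and a \emph{valley} if $a,b>v$. Peaks and valleys alternate along a circuit $C$. So, counted with multiplicity, they occur in the same number $\pk(C)\ge 1$. We call $C$ \emph{unimodal} if $\pk(C)=1$.

\begin{defn}
A \emph{sweep} of $Q$ is a total order on its vertices for which the boundary of every $2$-face is unimodal. A face is \emph{initial} (resp.\ \emph{final}) if its vertices precede (resp.\ follow) all others.
\end{defn}

The reverse of a sweep is a sweep. The next lemma is a variant of one in \cite[\S4.1]{DNPUY}.

\begin{lem}\label{lem:sweeps}\leavevmode
\begin{enumerate}
\item A generic linear function orders the vertices by a sweep.
\item For any disjoint nonempty faces $E,E'$ there is a sweep in which $E$ is initial and $E'$ is final.
\item Let $F$ be a $2$-face that is initial or final in a sweep. Reordering the vertices of $F$ so that $\partial F$ is unimodal gives another sweep.
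\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be a quotient of two affine functions whose denominator is positive on $Q$, and suppose that $h$ is injective on the vertices. Each superlevel set of $h$ is cut out of $Q$ by a halfspace. Hence its vertices on any $2$-face are consecutive, and $h$ induces a sweep. This proves (1).

For (2), take affine functions $\ell,\ell'$ that are nonnegative on $Q$ and vanish there exactly on $E,E'$, respectively. Then $\ell/(\ell+\ell')$ equals $0$ on $E$, equals $1$ on $E'$, and lies strictly between these values at every other vertex. Adding a small generic affine function to the numerator gives the required $h$.

For (3), we may assume that $F$ is initial. Any other $2$-face $F'$ meets $F$ in at most an edge. Every vertex of $F\cap F'$ therefore has a neighbor in $F'\setminus F$, so it is not a peak of $\partial F'$ in either order. The comparisons involving the other vertices of $F'$ are unchanged.
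\end{proof}

We will use (3) in two ways. For any distinct vertices $u,v$ of a polygon, there is a unimodal order with $u$ first and $v$ last. For any edge $uu'$ and any third vertex $v$, there is one with $u,u'$ first and $v$ last. In both cases it suffices to make the two paths leading to $v$ increasing.

\begin{lem}\label{lem:pin}
Let $t$ be a corner of a $2$-face $F$, with center $v$. Consider an order in which either $F$ is initial and $v$ is its last vertex, or $F$ is final and $v$ is its first vertex. Then $\partial F$ is the only unimodal circuit that can have $t$ as a corner.
\end{lem}

\begin{proof}
By symmetry we treat the first case, where $t$ is a peak. Let $C$ be a unimodal circuit containing $t$. The largest vertex of $C$ is the center of a peak, so it is $v$. Thus all vertices of $C$ lie in $F$. They span a subgraph of the cycle $\partial F$, and hence $C=\partial F$.
\end{proof}

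\subsection{Packings of circuits}

\begin{defn}
A \emph{packing} $x$ assigns a weight $x_C\ge 0$ to every circuit of $G$. Its \emph{size} and its \emph{load} at a corner $t$ are
\[
|x|=\sum_C x_C,\qquad L_x(t)=\sum_C m_C(t)\,x_C .
\]
We write $x^Q$ for the packing with weight $1$ on the boundary of each $2$-face of $Q$ and weight $0$ elsewhere.
\end{defn}

The load of $x^Q$ is $1$ at facial corners and $0$ at all others. For every order and every packing, counting peaks in two ways gives
\begin{equation}\label{eq:peaks}
\sum_C \pk(C)\,x_C=\sum_{t\text{ a peak}}L_x(t).
\end{equation}

There may be exponentially many circuits. Friedman \cite{Friedman} showed that packing problems of this kind can nevertheless be solved efficiently, and we prove the version that we need.

\begin{lem}\label{lem:lp}
Suppose we are given $G$, a rational number $\lambda>0$, a rational linear function $\varphi$ of the loads, and rational linear constraints on the loads. If $\lambda|x|-\varphi(L_x)$ attains a maximum on the packings satisfying the constraints, then a maximizer can be found in polynomial time.
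\end{lem}

\begin{proof}
Let $D$ be the digraph whose nodes are the oriented edges of $G$, with an arc from $(a,v)$ to $(v,b)$ whenever $a\ne b$. The directed cycles of $D$ are the oriented circuits, and every corner corresponds to two arcs.

For each node $\alpha$, introduce a nonnegative circulation $g^\alpha$ on $D$, and let $s_\alpha$ be its flow through $\alpha$. Define $L(t)$ to be the total flow of all the $g^\alpha$ on the two arcs of $t$. Maximizing $\lambda\sum_\alpha s_\alpha-\varphi(L)$ under the given constraints is a linear program of polynomial size.

A packing $x$ gives circulations with $L=L_x$ and $\sum s_\alpha=|x|$: orient each circuit $C$, and add it with weight $x_C$ to $g^\alpha$ for one of its nodes $\alpha$. Conversely, any circulations can be decomposed in polynomial time into weighted directed cycles. A directed cycle visits $\alpha$ at most once, so this gives a packing with $L_x=L$ and $|x|\ge\sum s_\alpha$. The two problems therefore have the same optimum, and an optimal solution of the small program yields an optimal packing.
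\end{proof}

Joswig \cite{Joswig} showed that a polytope is determined by its graph together with its edge-labeled vertex figures. For the $2$-faces, the facial corners are enough, and they give an efficient algorithm.

\begin{prop}\label{prop:corners}
Among the packings with the same loads as $x^Q$, the packing $x^Q$ is the unique one of maximum size. Consequently, the $2$-faces of any polytope can be computed in polynomial time from its graph and its set of facial corners.
\end{prop}

\begin{proof}
Let $x$ have the same loads as $x^Q$. For every sweep, \eqref{eq:peaks} gives
\[
|x|\le \sum_C\pk(C)\,x_C=f_2(Q)=|x^Q|.
\]
If equality holds, then every circuit $C$ in the support of $x$ is unimodal for every sweep. Any corner $t$ of $C$ has positive load, so it is facial. By \Cref{lem:sweeps} there is a sweep in which $F_t$ is initial and ends at the center of $t$. \Cref{lem:pin} then gives $C=\partial F_t$, and comparing loads shows that $x=x^Q$. The last assertion follows from \Cref{lem:lp}.
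\end{proof}

\subsection{From $2$-faces to facets}

Facets can be traced along edges as in \cite{Kaibel} and \cite[\S3]{DNPUY}.

\begin{lem}\label{lem:transport}
Let $uv$ be an edge of a facet $H$, and suppose that the vertex figure of $Q$ at $v$ is simplicial. Let $b\ne u$ be a neighbor of $v$, and put $t=(v;u,b)$. Then $vb$ is an edge of $H$ if and only if $t$ is facial and both edges of $F_t$ at $u$ lie in $H$.
\end{lem}

\begin{proof}
The vertex $v$ is a simple vertex of $H$. So if $vb$ lies in $H$, then $vb$ and $vu$ span a $2$-face of $H$, which is $F_t$. Conversely, if $H$ contains two edges of $F_t$, then the face $H\cap F_t$ is all of $F_t$.
\end{proof}

Once the $2$-faces are known, the edges of $H$ at $u$ thus determine the edges of $H$ at $v$.

\section{Polytopes with two nonsimple vertices}\label{sec:two}

This section is devoted to \Cref{thm:two}. Fix distinct vertices $p,q$ of $Q$ such that all other vertices are simple. We allow $p$ and $q$ to be simple as well.

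Let $T$ be the set of corners whose center is neither $p$ nor $q$; all of these are facial. Call a packing \emph{admissible} if its load is $1$ at every corner in $T$. This condition depends only on $G$, $p$, and $q$, and it holds for $x^Q$. Let $n(C)$ be the number of corners of $C$ centered at $p$ or $q$, with multiplicity, and put
\[
\Phi(x)=\sum_C\bigl(2-n(C)\bigr)x_C=2|x|-\sum_{t\notin T}L_x(t).
\]

\begin{lem}\label{lem:phi}
The packing $x^Q$ maximizes $\Phi$ among admissible packings. If $x$ is any maximizer, then each circuit in its support is unimodal for every sweep that begins at $p$ and ends at $q$.
\end{lem}

\begin{proof}
Such sweeps exist by \Cref{lem:sweeps}; fix one. All corners at $p$ are valleys and all corners at $q$ are peaks. Hence exactly $2\pk(C)-n(C)$ of the peaks and valleys of a circuit $C$ belong to $T$. For admissible $x$ we obtain
\[
\Phi(x)\le\sum_C\bigl(2\pk(C)-n(C)\bigr)x_C=\#\{t\in T: t\text{ is a peak or a valley}\}.
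\]
The right side does not depend on $x$. Equality holds exactly when $x$ is supported on unimodal circuits, as $x^Q$ is.
\end{proof}

\begin{lem}\label{lem:one}
Let $x$ be an admissible maximizer of $\Phi$, and let $t\in T$. If $F_t$ contains exactly one of $p$ and $q$, then $\partial F_t$ is the only circuit in the support of $x$ having $t$ as a corner.
\end{lem}

\begin{proof}
By symmetry, suppose that $p\in F_t$ and $q\notin F_t$. Take a sweep in which $F_t$ is initial and $q$ is last. Reorder $F_t$ so that it begins at $p$ and ends at the center of $t$, and apply \Cref{lem:phi,lem:pin}.
\end{proof}

We make no claim that $\Phi$ has a unique maximizer. When $p$ and $q$ are not adjacent, any maximizer will do.

\begin{prop}\label{prop:nonadjacent}
Suppose that $p$ and $q$ are not adjacent, and let $x$ be an admissible maximizer of $\Phi$. A corner centered at $p$ or $q$ is facial if and only if its load under $x$ is positive.
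\end{prop}

\begin{proof}
By symmetry we consider only corners at $p$. Two distinct $2$-faces meet in at most an edge, so at most one $2$-face contains both $p$ and $q$. If it exists, call it $F^*$.

Suppose first that a circuit $C$ in the support of $x$ has the corner $(p;a,a')$. Let $s$ and $s'$ be the corners of $C$ immediately before and after it. They are centered at $a$ and $a'$, so they lie in $T$. The face $F_s$ contains the edge $pa$, and $F_{s'}$ contains $pa'$. If one of these faces misses $q$, then $C$ is its boundary by \Cref{lem:one}. Otherwise $F_s=F_{s'}=F^*$. In either case $pa$ and $pa'$ lie in a common $2$-face.

Conversely, let $(p;a,a')$ be a corner of a $2$-face $F$, and let $s\in T$ be the corner of $F$ at $a$. Since $L_x(s)=1$, some circuit $C$ in the support contains $s$. If $q\notin F$, then $C=\partial F$ by \Cref{lem:one}, and we are done. So let $F=F^*$.

After passing through $s$ to $p$, the circuit $C$ continues to a vertex $a''\ne a$, where it has a corner $s''\in T$. If $F_{s''}$ missed $q$, then \Cref{lem:one} would give $C=\partial F_{s''}$. This is impossible, because $C$ contains $s$ and $F_s=F^*$. Hence $F_{s''}=F^*$, so $pa''$ is an edge of $F^*$ and $a''=a'$. Thus $(p;a,a')$ has positive load.
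\end{proof}

If $p$ and $q$ are adjacent, many $2$-faces contain both of them. We then use a second family of sweeps.

\begin{prop}\label{prop:adjacent}
If $p$ and $q$ are adjacent, then $x^Q$ is the unique admissible maximizer of $\Phi(x)+|x|$.
\end{prop}

\begin{proof}
Let $E$ be the edge $pq$. In a sweep with $E$ initial, every peak belongs to $T$, since the center of a peak has two smaller neighbors. By \eqref{eq:peaks}, every admissible $x$ therefore satisfies
\[
|x|\le\sum_C\pk(C)\,x_C=f_2(Q).
\]
So $x^Q$ maximizes $|x|$ as well as $\Phi$, and any maximizer $x$ of their sum maximizes both. In particular, \Cref{lem:one} applies to $x$, and the circuits in its support are unimodal for every sweep with $E$ initial.

Let $C$ be such a circuit. It has at least three distinct vertices, so it has a corner $t\in T$, say with center $v$. We claim that $C=\partial F_t$.
\begin{itemize}
\item If $F_t$ contains exactly one of $p,q$, this is \Cref{lem:one}.
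\item If $F_t$ contains neither, take a sweep with $E$ initial and $F_t$ final. Reorder $F_t$ to begin at $v$, and apply \Cref{lem:pin}.
\item If $F_t$ contains both, then $E$ is an edge of $F_t$. Take a sweep with $F_t$ initial, and reorder $F_t$ to begin with $p,q$ and end at $v$. Then $E$ is initial, and \Cref{lem:pin} applies again.
\end{itemize}
Every $2$-face has a corner in $T$, and this corner has load $1$. It follows that $x=x^Q$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:two}]
The polytope has a simple vertex, so $d$ is the minimum degree of $G$. Choose $p,q$ to include all vertices of larger degree.

If $p$ and $q$ are adjacent, \Cref{lem:lp} and \Cref{prop:adjacent} produce the $2$-faces. Otherwise, \Cref{lem:lp} and \Cref{prop:nonadjacent} produce the facial corners at $p$ and $q$. All other corners are facial, so \Cref{prop:corners} produces the $2$-faces. This finishes the case $d=3$.

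Let $d\ge 4$. Every facet contains a vertex $u\notin\{p,q\}$, and the facets through $u$ correspond to the $d$ ways of omitting one edge at $u$. For each such vertex and each such choice, trace the corresponding facet $H$ using \Cref{lem:transport}, moving only through vertices other than $p,q$. The graph of $H$ is $(d-1)$-connected by Balinski's theorem \cite{Balinski}, and $d-1\ge 3$. We therefore reach every vertex of $H$ other than $p,q$ and find all edges of $H$ at these vertices. If $p$ or $q$ lies in $H$, it has at least three neighbors there, so it appears as an endpoint of one of these edges.

There are at most $d\,|V(G)|$ starting choices, and $d<|V(G)|$. Hence the total running time is polynomial in the size of $G$.
\end{proof}

\section{Dual graphs of cubical polytopes}\label{sec:cubical}

We turn to \Cref{thm:cubical}. Let $P\subset\RR^d$ be a cubical $d$-polytope with the origin in its interior, and let $Q$ be its polar. The dual graph of $P$ is the graph $G$ of $Q$, and the $(d-3)$-faces of $P$ correspond to the $2$-faces of $Q$.

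Every vertex figure of $Q$ is a combinatorial $(d-1)$-dimensional cross-polytope. The $2(d-1)$ neighbors of a vertex $v$ thus fall into opposite pairs $\{a,\bar a\}$, and $(v;a,b)$ is facial exactly when $b\ne\bar a$. Write $\theta(v;a,b)\in(0,\pi)$ for the angle between $a-v$ and $b-v$.

\begin{defn}\label{def:straight}
A vertex $v$ of $Q$ is \emph{straight} if $a\mapsto\bar a$ is the unique maximizer of
\[
\sum_a\theta\bigl(v;a,\sigma(a)\bigr)
\]
among the fixed-point-free permutations $\sigma$ of the neighbors of $v$. We call $P$ \emph{straight} if every vertex of $Q$ is straight.
\end{defn}

For example, $v$ is straight if each edge at $v$ makes a larger angle with its opposite than with any other edge. Straightness is also preserved by small perturbations of $P$ that keep its combinatorial type. The next lemma gives a sufficient condition that does not refer to angles.

\begin{lem}\label{lem:projective}
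If a facet of $P$ is a projective cube, then the corresponding vertex $v$ of $Q$ is straight.
\end{lem}

\begin{proof}
The cone over the facet is the normal cone of $Q$ at $v$, namely
\[
\{y\in\RR^d:\langle a-v,y\rangle\le 0\text{ for all neighbors }a\text{ of }v\}.
\]
By hypothesis there are linear coordinates $y_0,\dots,y_{d-1}$ in which this cone is given by $|y_i|\le y_0$ for $1\le i\le d-1$. Regarded as linear functions, the vectors $a-v$ are then positive multiples of the functions $\pm y_i-y_0$. Opposite neighbors correspond to the same index $i$.

Let $o$ be the vector representing $-y_0$, and let $\rho(a)$ be the angle between $a-v$ and $o$. The vector $o$ is a positive combination of $a-v$ and $\bar a-v$. If $b\ne a,\bar a$, it does not lie in the span of $a-v$ and $b-v$. The triangle inequality on the sphere therefore gives
\[
\theta(v;a,b)\le\rho(a)+\rho(b),
\]
with equality exactly when $b=\bar a$. Summing, we get $\sum_a\theta(v;a,\sigma(a))\le 2\sum_a\rho(a)$, with equality exactly when $\sigma(a)=\bar a$ for all $a$.
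\end{proof}

\begin{ex}\label{ex:class}
The facets of a cubical zonotope are parallelotopes, so they are projective cubes.

Now let $P$ be any polytope whose facets are projective cubes, and let $H$ be a facet. After a projective transformation of $P$, we may assume that $H$ is a parallelotope. Indeed, the hyperplane of $\operatorname{aff}H$ that must be sent to infinity misses $H$, so it extends to a hyperplane of $\RR^d$ missing $P$. Choose a point $w$ beyond $H$ and beneath all other facets, and cut $w$ off from $\operatorname{conv}(P\cup\{w\})$ by a hyperplane parallel to $H$. This \emph{caps} $H$ with the image of $H\times[0,1]$ under the projective map $(y,s)\mapsto w+(y-w)/(1+\varepsilon s)$, for some $\varepsilon>0$. The new facets are therefore projective cubes.

It follows that every combinatorial type obtained from a cubical zonotope by repeated capping has a straight realization.
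\end{ex}

The graph does not tell us which neighbors are opposite, so we let the linear program choose them, even fractionally. Call a packing $x$ \emph{balanced} if the numbers $z(t)=1-L_x(t)$ are nonnegative and satisfy
\[
\sum_{b\ne a}z(v;a,b)=1\qquad\text{for every vertex $v$ and every neighbor $a$ of $v$}.
\]
This condition depends only on $G$. The packing $x^Q$ is balanced, since its $z$ is the indicator function of the corners $(v;a,\bar a)$.

\begin{prop}\label{prop:balanced}
If $P$ is straight, then $x^Q$ is the unique balanced packing of maximum size.
\end{prop}

\begin{proof}
Choose a unit vector $c$ uniformly at random and order the vertices by $\langle c,\cdot\rangle$. By \Cref{lem:sweeps}, this is almost surely a sweep. A corner $t$ is a peak or a valley with probability $1-\theta(t)/\pi$, and the two possibilities are equally likely.

Let $x$ be balanced. Taking expectations in \eqref{eq:peaks} and using $\pk(C)\ge 1$ gives
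\begin{equation}\label{eq:fenchel}
2|x|\le\sum_t\Bigl(1-\frac{\theta(t)}{\pi}\Bigr)\bigl(1-z(t)\bigr),
\end{equation}
with equality for $x=x^Q$. The values of $z$ on the corners at any one vertex sum to $d-1$. The right side of \eqref{eq:fenchel} is therefore
\begin{equation}\label{eq:angles}
\sum_t\Bigl(1-\frac{\theta(t)}{\pi}\Bigr)-(d-1)|V(G)|+\frac1\pi\sum_t\theta(t)z(t).
\end{equation}
Only the last term depends on $x$.

For fixed $v$, the numbers $z(v;a,b)$ form a doubly stochastic matrix with zero diagonal. By the Birkhoff--von Neumann theorem, this matrix is a convex combination of matrices of fixed-point-free permutations. Since $v$ is straight, its contribution to the last term of \eqref{eq:angles} is maximized precisely by the matrix of $a\mapsto\bar a$.

Hence $|x|\le|x^Q|$, and equality forces $x$ to have the same loads as $x^Q$. In that case $x=x^Q$ by \Cref{prop:corners}.
\end{proof}

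\begin{proof}[Proof of \Cref{thm:cubical}]
The graph $G$ is $2(d-1)$-regular, so $P'$ also has dimension $d$. Let $Q'$ be a polar of $P'$, and use the given isomorphism to identify its graph with $G$. Then $x^{Q'}$ is balanced, and \Cref{prop:balanced} gives
\[
f_{d-3}(P')=|x^{Q'}|\le|x^Q|=f_{d-3}(P).
\]
Equality holds if and only if $Q$ and $Q'$ have the same $2$-faces. If $P'$ is straight too, the reverse inequality holds by symmetry, so we have equality.

It remains to recover the facets of $Q$ from its $2$-faces. The $2$-faces determine the facial corners, and hence the opposite pairs at each vertex. The facets through a vertex correspond to the $2^{d-1}$ ways of selecting one edge from each opposite pair. All vertex figures are simplicial and the graph of each facet is connected, so \Cref{lem:transport} traces out the entire facet from such a selection. This procedure uses only $G$ and the $2$-faces. Thus, if $Q$ and $Q'$ have the same $2$-faces, they have the same vertex-facet incidences and the same face lattice. The converse is clear.

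Finally, \Cref{lem:lp} and \Cref{prop:balanced} find the $2$-faces of $Q$ in time polynomial in the size of $G$. The tracing procedure starts from $2^{d-1}|V(G)|$ selections. Since $|V(G)|$ is the number of facets of $P$, and $P$ has at least $2^{d-1}$ vertices, the stated time bound follows.
\end{proof}

\begin{proof}[Proof of \Cref{cor:projective}]
Both polytopes are cubical, and both are straight by \Cref{lem:projective}. Apply \Cref{thm:cubical}.
\end{proof}

\end{document}
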